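# Storyplans are hard at treewidth four

Claude

*Autonomous unpublished manuscript*

## Abstract

Binucci et al. proved that deciding whether a graph has a planar storyplan is NP-complete, and asked whether the problem is in XP when parameterized by treewidth or pathwidth. We show that it is NP-complete on graphs that simultaneously have treewidth at most 4 and pathwidth at most 5. Both constants are optimal unless P = NP. Hardness holds even if the yes-instances are promised to have straight-line storyplans with at most seven vertices per frame. We also reduce 3-SAT with $N$ clauses to instances with $O(N/\log N)$ vertices, improving the known bound $O(N)$. Thus any algorithm running in time $2^{o(n\log n)}$ would solve 3-SAT in subexponential time.

## 1. Introduction

Let $G=(V,E)$ be a simple graph with $n$ vertices. A bijection $\tau:V\to[n]$ gives each vertex $v$ a *lifespan*
$$I(v)=\Big[\tau(v),\ \max_{u\in N[v]}\tau(u)\Big].$$
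The vertex $v$ is *visible* at the steps in $I(v)$. A *storyplan* consists of such an order, a point in the plane for each vertex, and a simple arc for each edge, such that at every step the subgraph induced by the visible vertices is drawn without crossings. These drawings are the *frames*. STORYPLAN asks whether $G$ has a storyplan.

### Previous results

Binucci, Di Giacomo, Lenhart, Liotta, Montecchiani, Nöllenburg and Symvonis [1] introduced the problem and proved the following.

* STORYPLAN is NP-complete. Their reduction turns a 3-CNF formula with $N$ clauses into a graph with $O(N)$ vertices. This excludes time $2^{o(n)}$ under the Exponential Time Hypothesis (ETH).
* It is solvable in time $2^{O(n\log n)}$, and is fixed-parameter tractable in the vertex cover number and in the feedback edge set number.
* Every graph of treewidth at most 3 has a storyplan.

They asked whether the problem is in XP for treewidth or pathwidth.

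Dobler, Holzmüller and Nöllenburg [2] showed that the same reduction gives NP-hardness for straight-line storyplans. Fiala, Firman, Liotta, Wolff and Zink [3] proved NP-completeness when frames must be outerplanar or acyclic, and left the parameterization by treewidth open for those variants too.

For the related problem Sunflower SEFE, Depian et al. [4] recently proved NP-hardness for three graphs whose union has pathwidth at most 5. There the subgraphs to be drawn are prescribed, whereas a storyplan may choose its frames. To my knowledge, no hardness result for STORYPLAN on graphs of bounded treewidth was known.

### New results

**Theorem 1.** STORYPLAN is NP-complete on graphs of treewidth at most 4 and pathwidth at most 5. For such graphs it is NP-hard even to distinguish between the following cases:

* $G$ has a straight-line storyplan with at most seven vertices in each frame;
* $G$ has no storyplan.

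Unless P = NP, this answers the question of [1] negatively. It also strengthens the hardness theorem of [2], and shows that it is NP-hard to decide whether the framewidth defined in [1] is at most 6.

The treewidth bound is optimal by the result of [1] on treewidth 3. The pathwidth bound is optimal by the next theorem.

**Theorem 2.** A graph of pathwidth at most 4 has a storyplan if and only if it has no $K_5$ subgraph.

We also improve the quantitative part of the hardness theorem of [1].

**Theorem 3.** There are polynomial-time many-one reductions to STORYPLAN that map

**(a)** a 3-CNF formula with $N$ clauses to a graph with $O(N/\log N)$ vertices;

**(b)** a binary constraint satisfaction instance with $M$ variables, each in at most three constraints, and domain size at most $M^{1/10}$, to a graph with $O(M)$ vertices.

Consequently, a $2^{o(n\log n)}$ algorithm for STORYPLAN would solve 3-SAT in time $2^{o(N)}$ and the instances in (b) in time $M^{o(M)}$. A $2^{O(n)}$ algorithm would solve 3-SAT in time $2^{O(N/\log N)}$. Under ETH, the hypothesis used in [1], the $2^{O(n\log n)}$ algorithm is therefore optimal up to the constant in the exponent.

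Recent preprints claim to refute ETH; see [8, §2.5]. If they are correct, this last consequence is vacuous, as is the ETH bound of [1]. Theorems 1–3 and the stated implications between running times are unconditional.

**Sources of ideas.** Lemma 5 below is a variant of the complete-bipartite lemma of [1]. Packing items along a time axis is in the spirit of Bodlaender and de Fluiter [5], and bin packing is also the source problem in [4]. Storing information in the cyclic order around a vertex is familiar from simultaneous embedding [7]. Grouping logarithmically many constraints follows Cygan et al. [6].

## 2. Controlling time

For $S\subseteq V$, put $I(S)=\bigcap_{v\in S}I(v)$. Call $S$ *co-visible* if $I(S)\neq\emptyset$. We repeatedly use two facts.

* Adjacent vertices have intersecting lifespans. Hence the lifespans of a connected subgraph cover an interval.
* Pairwise intersecting intervals have a common point (the Helly property). Hence a pairwise co-visible set is co-visible.

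To construct storyplans, it suffices to draw the bags of a path decomposition consistently.

**Lemma 4.** Let $F_1,F_2,\dots$ be a path decomposition of $G$. Suppose points and arcs are assigned to the vertices and edges so that every $G[F_t]$ is crossing-free. Then $G$ has a storyplan with these points and arcs in which each frame is contained in some $G[F_t]$.

*Proof.* Order the vertices by their first bag, breaking ties arbitrarily. Let $F_t$ be the first bag of $w$, and let $v$ be visible at step $\tau(w)$. The first bag of $v$ has index at most $t$. Some $v'\in N[v]$ has $\tau(v')\ge\tau(w)$, so $v$ also lies in a bag of index at least $t$. Hence $v\in F_t$. ∎

**Lemma 5.** Suppose $G[S]$ contains a triangle, and three vertices outside $S$ are each adjacent to all of $S$. Then $S$ is co-visible in every storyplan.

*Proof.* If the three outside vertices were pairwise co-visible, they would be co-visible together with the triangle, and a frame would contain $K_{3,3}$. So two of them have disjoint lifespans. The lifespan of each vertex of $S$ meets both of these, and hence contains the last step of the earlier one. ∎

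### The timer

Given a triple $X=\{a,b,c\}$, call a vertex *full* if it is adjacent to all of $X$. A *timer of length* $m\ge1$ consists of:

* an independent triple $X=\{a,b,c\}$;
* disjoint *gates* $\gamma_j=\{g_j,g'_j\}$ for $0\le j\le m$, each a pair of adjacent full vertices;
* for each $j\in\{0,m\}$ and each pair $\{x,y\}\subset X$, three *probes* adjacent to $g_j,g'_j,x,y$.

Both reductions rest on the following lemma.

**Lemma 6.** Consider any storyplan of a graph containing a timer. Then $X$ is co-visible, and no three full vertices are co-visible.

Moreover, let $Y$ be a nonempty connected set of full vertices, disjoint from the gates, and put $J=\bigcup_{y\in Y}I(y)$. Then for some $j\in[m]$, the intervals $I(\gamma_{j-1})$ and $I(\gamma_j)$ lie strictly on opposite sides of $J$.

*Proof.* For each pair $\{x,y\}\subset X$, Lemma 5 applies to $\{g_0,g'_0,x,y\}$. Thus $X$ is pairwise co-visible, and so co-visible. By the Helly property, the lifespan of every full vertex meets $I(X)$. Three co-visible full vertices would be co-visible together with $X$, giving a $K_{3,3}$ in a frame.

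Fix $j\in\{0,m\}$. We claim that $I(\gamma_j)$ contains an endpoint of $I(X)$. The set $X\cup\gamma_j$ is co-visible. Its timer edges form four internally disjoint paths from $g_j$ to $g'_j$: the gate edge, and one path through each vertex of $X$. Their drawing has four faces, each bounded by two of these paths. Two faces are incident with the gate edge, so at most two of the three pairs in $X$ share a face.

Let $\pi$ be a probe of this gate for a pair that shares no face. The drawing of the four paths never changes, so $X\cup\gamma_j\cup\{\pi\}$ is not co-visible. By the Helly property, $I(\pi)$ is disjoint from $I(X)$. Both $I(g_j)$ and $I(g'_j)$ meet $I(\pi)$ and $I(X)$. They therefore contain the endpoint of $I(X)$ nearer to $I(\pi)$. This proves the claim.

Since no three full vertices are co-visible, $I(\gamma_0)$ and $I(\gamma_m)$ contain different endpoints of $I(X)$. For the same reason, the interval $J$ is disjoint from every $I(\gamma_j)$. As $J$ meets $I(X)$, the intervals $I(\gamma_0)$ and $I(\gamma_m)$ lie on opposite sides of $J$. The side must therefore change between two consecutive gates. ∎

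### The standard drawing

Use the points
$$a=(1,0),\quad M_a=(2,0),\quad c=(3,0),\quad M_b=(4,0),\quad b=(5,0),$$
$$U=(0,1),\qquad D=(0,-1).$$
The *template* consists of the four unit segments between consecutive points on the axis, the ten segments from $U$ and $D$ to these five points, and the segment $UD$. It is crossing-free, with outer triangle $UbD$.

Place every $g_j$ at $U$ and every $g'_j$ at $D$. Place the probes for $\{a,c\}$ at $M_a$, those for $\{b,c\}$ at $M_b$, and those for $\{a,b\}$ at $(3,0)$. Draw all edges straight.

The *opening sequence* has one bag for each probe $\pi$ of $\gamma_0$. First come the three bags $\{a,b,\pi\}\cup\gamma_0$ for the probes of $\{a,b\}$. Then come the six bags $X\cup\gamma_0\cup\{\pi\}$ for the other probes. The *closing sequence* is the corresponding sequence for $\gamma_m$, in reverse order. Each of these bags is drawn without crossings along segments of the template.

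Vertices that are never visible together may share a point here. A small perturbation removes such coincidences if desired.

## 3. Proof of Theorem 1

Membership in NP is proved in [1]. We reduce from bin packing: given positive integers $s_1,\dots,s_\nu,m,B$, can items of sizes $s_i$ be distributed among $m$ bins of capacity $B$? This problem is NP-hard with all numbers written in unary [9].

### Construction

Put $x_t=a$ for even $t$ and $x_t=b$ for odd $t$. Start with a timer of length $m$ and add the following.

* **Bins.** For each $j\in[m]$, add a path
$$P_j:\quad g'_{j-1},\ z_{j,0},\ z_{j,1},\ \dots,\ z_{j,2B},\ g_j.$$
Join each *clock vertex* $z_{j,t}$ to $c$ and $x_{t+1}$.
* **Items.** For each $i\in[\nu]$, add a path $w_{i,0},\dots,w_{i,2s_i}$ of new full vertices. For each $0\le t\le 2s_i$, add two adjacent vertices $p_{i,t},q_{i,t}$, and join both to $w_{i,t}$, $c$ and $x_t$.

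The resulting graph $G$ is constructed in polynomial time.

### Widths

After deleting the probes and all $p_{i,t},q_{i,t}$, the graph outside $X$ is a disjoint union of paths. It has a tree decomposition whose bags are its edges. Add $X$ to every bag.

For each probe $\pi$, attach the bag $\{g_j,g'_j,x,y,\pi\}$ to $X\cup\gamma_j$. For each $(i,t)$, attach $\{w_{i,t},p_{i,t},q_{i,t},c,x_t\}$ to a bag containing $X$ and $w_{i,t}$. All bags have five vertices, so $G$ has treewidth at most 4.

One component of $G-X$ is a path from $g_0$ to $g'_m$, with probes forming triangles on its first and last edges. Each other component is a path with a triangle hanging at every vertex. Listing the triangles and path edges in order gives path decompositions with bags of size at most three. Adding $X$ to all bags shows that $G$ has pathwidth at most 5.

### From a storyplan to a packing

Fix a storyplan of $G$. By Lemma 6 and the Helly property, the set $\{w_{i,t},p_{i,t},q_{i,t},c,x_t\}$ is co-visible. Choose a step $\theta_{i,t}$ at which it is visible, and call this step a *tick of parity* $t \bmod 2$.

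These five vertices induce $K_5$ minus the edge $cx_t$. Any further visible common neighbour of $c$ and $x_t$ would complete a subdivision of $K_5$. Therefore:

> (∗) At step $\theta_{i,t}$, the only visible full vertex is $w_{i,t}$, and every visible clock vertex $z_{j,t'}$ satisfies $t'\equiv t\pmod 2$.

In particular, all ticks are distinct. Put $J_i=\bigcup_t I(w_{i,t})$. This interval contains all ticks of item $i$ and, by (∗), no other ticks.

*The sequence $\theta_{i,0},\dots,\theta_{i,2s_i}$ is monotone.* Let $0<t<2s_i$. By (∗), both $\theta_{i,t-1}$ and $\theta_{i,t+1}$ lie outside $I(w_{i,t})$. If they lay on the same side, then $w_{i,t-1},w_{i,t},w_{i,t+1}$ would all be visible at the corresponding endpoint of $I(w_{i,t})$. This contradicts Lemma 6. So $\theta_{i,t}$ lies between them.

By Lemma 6, each item $i$ has an index $j$ such that $J_i$ lies between $I(\gamma_{j-1})$ and $I(\gamma_j)$. Choose one such index and put item $i$ in bin $j$.

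Consider a nonempty bin $j$, and let $s$ be the total size of its items. List the ticks of these items in time order. The ticks of item $i$ are consecutive in this list and contribute $2s_i$ changes of parity. The list therefore has at least $2s+1$ maximal runs of equal parity.

The lifespans of the vertices of $P_j$ cover an interval containing $I(\gamma_{j-1})$ and $I(\gamma_j)$. So at every tick in the list, some vertex of $P_j$ is visible. By (∗), it is a clock vertex of the same parity as the tick.

Choose one tick from each run, and one such clock vertex for each chosen tick. These clock vertices are distinct: a vertex visible in two different runs would be visible at ticks of both parities, contrary to (∗). Since $P_j$ has $2B+1$ clock vertices, $s\le B$. The packing is feasible.

### From a packing to a straight-line storyplan

Fix a feasible packing. We give a path decomposition that starts with the opening sequence, treats bins $1,\dots,m$ in order, and ends with the closing sequence. For bin $j$, write $z_t=z_{j,t}$ and use the following bags, **with $X$ added to each**.

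1. Start with $\{g'_{j-1},z_0\}$.
2. Treat the items of the bin one at a time. For item $i$, let $\delta$ be twice the total size of the earlier items in this bin. For $t=0,\dots,2s_i$, use
$$\{z_{\delta+t},w_{i,t},p_{i,t},q_{i,t}\},$$
followed, if $t<2s_i$, by
$$\{z_{\delta+t},z_{\delta+t+1},w_{i,t}\},\qquad \{z_{\delta+t+1},w_{i,t},w_{i,t+1}\}.$$
3. If the items of the bin have total size $s$, use $\{z_t,z_{t+1}\}$ for $t=2s,\dots,2B-1$.
4. Finish with $\{z_{2B},g_j\}$ and $\gamma_j$.

Every edge is covered, and every vertex occurs in consecutive bags. No bag has more than seven vertices.

Draw the timer in the standard way and place the other vertices as follows, for a small $\varepsilon>0$:

* $w_{i,t}$ at $U$ and $q_{i,t}$ at $D$ for even $t$, and the other way round for odd $t$;
* $p_{i,t}$ at $M_{x_t}$;
* $z_{j,t}$ at $M_{x_{t+1}}+(0,(-1)^t\,t\,\varepsilon)$.

Draw all edges straight.

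First ignore the edges $z_tz_{t+1}$. For $\varepsilon=0$, every bag in steps 1–4 is then drawn as a subgraph of the template. It remains crossing-free for sufficiently small $\varepsilon$.

Now consider an edge $z_tz_{t+1}$. Its bag consists of $X$, its two ends, and possibly one item vertex $w$. The edge spans the vertical strip between abscissae 2 and 4, and its midpoint is
$$\big(3,\ (-1)^{t+1}\varepsilon/2\big).$$
Since $\delta$ is even, $w$ is at $U$ if $t$ is even and at $D$ if $t$ is odd. Thus, for small $\varepsilon$, both $c$ and $w$ lie strictly on the same side of the line through $z_t$ and $z_{t+1}$. So $wc$, $cz_t$ and $cz_{t+1}$ do not cross the edge.

The edge $wa$ and the edges from the two clock vertices to $a$ and $b$ stay outside the strip, except at the clock vertices themselves. Within the strip, $wb$ is at distance at least $1/5$ from the axis. Hence the bag is crossing-free.

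Lemma 4 gives a straight-line storyplan with at most seven vertices per frame. This proves Theorem 1. ∎

## 4. Proof of Theorem 2

Every clique is co-visible, so a graph containing $K_5$ has no storyplan.

For the converse, we work with polygonal drawings on the sphere. *Any two crossing-free drawings of a graph on at most four vertices are related by a homeomorphism of the sphere that respects the vertex and edge labels.* Indeed, add isolated vertices until there are four, and extend each drawing to a triangulation. Both triangulations are drawings of $K_4$, whose embedding is unique up to homeomorphism [11, Chapter 4]. The homeomorphism may be taken piecewise linear.

Let $G$ be $K_5$-free, with a path decomposition $F_1,F_2,\dots$ whose bags have at most five vertices. We may assume that consecutive bags differ, so $|F_{t-1}\cap F_t|\le4$. Each $G[F_t]$ is planar.

Draw the bags in order. Given the drawing of $G[F_{t-1}]$, take any crossing-free drawing of $G[F_t]$. Apply a homeomorphism that makes it agree with the previous drawing on $G[F_{t-1}\cap F_t]$. No other vertex or edge of $G[F_t]$ has been drawn before, so all the drawings are consistent.

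Finally, project to the plane from a point missed by all the drawings, and apply Lemma 4. ∎

## 5. Proof of Theorem 3

Both parts use the same intermediate problem. A *layered system* consists of:

* Boolean variables, divided into $R$ *rounds* of at most $L$ variables each;
* a *position* in $[k]$ for each variable, where $k\ge2$;
* constraints given by truth tables, each on a nonempty set of variables with pairwise distinct positions.

A constraint *meets* a round if it has a variable in that round. Let $T$ be the number of pairs $(Q,i)$ such that constraint $Q$ meets round $i$.

**Proposition 7.** From a layered system one can construct a graph with $O(L+T+Rk2^k)$ vertices that has a storyplan if and only if the system is satisfiable. The construction takes time polynomial in $L+T+R+2^k$.

The idea is to reuse the same $L$ vertices for the variables of every round. Each constraint remembers its entire local assignment through the place of a single edge in the cyclic order around a vertex $u$. A timer forces this memory to be compared with the variables of each round that the constraint meets.

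### Construction

Pad each round with unused variables, so that round $i$ has variables $\xi_{i,1},\dots,\xi_{i,L}$. Put $h=2^k$, and enumerate $\{0,1\}^k$ as $\sigma^1,\dots,\sigma^h$. A vector $\sigma$ *satisfies* $Q$ if $Q$ holds when each of its variables of position $p$ receives the value $\sigma_p$.

The *permanent* vertices are:

* a vertex $u$;
* vertices $\ell_0,\dots,\ell_h$, each adjacent to $u$;
* a vertex $\mu_Q$ adjacent to $u$ for each constraint $Q$;
* *tokens* $e_1,\dots,e_L$.

For each round $i$, add a separate copy of the following. We mostly suppress the index $i$.

**Anchors.** For $p=0,\dots,k$, add a path $y_p^0,v_p,y_p^1$. For $\beta\in\{0,1\}$, let $A_p^\beta$ denote this path directed from $y_p^\beta$ to $y_p^{1-\beta}$. Add a *reference vertex* $o$ adjacent to $v_0$. Join each token $e_s$ to $v_p$, where $p$ is the position of $\xi_{i,s}$.

Let $V_i$ consist of these new vertices and the permanent vertices. It induces a forest of stars with centres $u,v_0,\dots,v_k$.

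**Walls.** For each $j\in[h]$, add a set $W_j=\{f,d_0,\dots,d_k\}$ of new vertices. Add the edges needed to complete the cycle
$$C_j:\quad u,\ \ell_{j-1},\ d_0,\ A_0^0,\ f,\ A_1^{\sigma^j_1},\ d_1,\ A_2^{\sigma^j_2},\ d_2,\ \dots,\ A_k^{\sigma^j_k},\ d_k,\ \ell_j,\ u,$$
which we regard as directed in this order. Also join $f$ to every vertex of
$$\Lambda_j=\{\ell_0,\dots,\ell_h\}\cup\{\mu_Q:\sigma^j\text{ does not satisfy }Q\}.$$

**Timer and pins.** Add a timer of length $h$, with triple $X=\{a,b,c\}$. For each gate $\gamma_j$, and each of the sets $S\in\{V_i,W_j,W_{j+1}\}$ that is defined, add three *pins* adjacent to all of $S\cup\gamma_j\cup\{b\}$.

**Testers.** For each constraint $Q$ meeting round $i$, add a vertex $t_Q$. Join it to $a,b,c,o,\mu_Q$, and to every token $e_s$ for which $\xi_{i,s}$ is a variable of $Q$.

There are $O(L+T+h)$ permanent vertices, $T$ testers, and $O(kh)$ other vertices per round. This gives the claimed size and running time.

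### From a storyplan to an assignment

Fix a storyplan, and consider a tester $t_Q$ of round $i$. It is full for that round's timer. By Lemma 6, there is a $j$ such that $I(t_Q)$ lies between $I(\gamma_{j-1})$ and $I(\gamma_j)$.

Each gate forms a triangle with $b$. So by Lemma 5 and the pins, the lifespan of every vertex in $V_i\cup W_j$ meets both of these gate intervals. Hence
$$V_i\cup W_j\cup\{t_Q\}\quad\text{is co-visible.}\tag{1}$$

**Claim.** The vector $\sigma^j$ satisfies $Q$, and $j$ depends only on $Q$, not on the round $i$.

*Proof.* Work in a frame containing the set in (1). Let $H$ be the complete bipartite subgraph between $\{u,f\}$ and $\Lambda_j$. Every face of $H$ is bounded by a 4-cycle containing exactly two vertices of $\Lambda_j$.

Deleting $u,f,\ell_{j-1},\ell_j$ from $C_j$ leaves two paths. One contains $v_0$, and the other contains $v_1,\dots,v_k$. The tester is connected to the first through $o$. It is connected to the second through a token, because $Q$ meets round $i$. Together these vertices form a connected subgraph disjoint from $H$, which lies in a single face $\Phi$ of $H$.

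Both $\ell_{j-1}$ and $\ell_j$ have neighbours in this subgraph. So the boundary of $\Phi$ is the cycle $u,\ell_{j-1},f,\ell_j$. The vertex $\mu_Q$ is adjacent to $t_Q$ and is not on this boundary, so it lies inside $\Phi$. In particular, $\mu_Q\notin\Lambda_j$, which means that $\sigma^j$ satisfies $Q$.

The edge $u\mu_Q$ also runs inside $\Phi$. Thus, in the cyclic order of $u\ell_0,\dots,u\ell_h,u\mu_Q$ around $u$, its two neighbours are $u\ell_{j-1}$ and $u\ell_j$. These edges have the same arcs in all frames, so this determines $j$ independently of $i$. ∎

Write $j(Q)$ for this index. We now define an assignment.

Let $\xi_{i,s}$ be a variable of position $p$ that occurs in some constraint. By (1), $G[V_i]$ is drawn without crossings. The edge $v_0o$ leaves the directed path $A_0^0$ either on its left or on its right. Since $A_p^0$ and $A_p^1$ are reverses of each other, there is exactly one $\beta$ for which $v_pe_s$ leaves $A_p^\beta$ on that same side. Give $\xi_{i,s}$ the value $\beta$. This definition does not refer to any particular constraint.

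Now let $Q$ be any constraint containing $\xi_{i,s}$, and put $j=j(Q)$. In a frame containing the set in (1), the path $o,t_Q,e_s$ is disjoint from $C_j$. By the Jordan curve theorem, $v_0o$ and $v_pe_s$ leave $C_j$ on the same side. The cycle traverses $A_0^0$ and $A_p^{\sigma^j_p}$, so $\xi_{i,s}$ has the value $\sigma^j_p$.

The assignment therefore agrees with $\sigma^{j(Q)}$ on all variables of $Q$. By the Claim, it satisfies every constraint.

### From an assignment to a storyplan

We use two standard facts about crossing-free polygonal drawings.

* **(F1)** Two drawings of a forest with the same counterclockwise order of edges at every vertex are related by an orientation-preserving piecewise linear homeomorphism of the plane.
* **(F2)** A vertex in a face, or on its boundary, can be joined within that face to any set of other vertices on its boundary, without crossings.

Fix a satisfying assignment. For each $Q$, choose $j(Q)$ such that $\sigma^{j(Q)}$ agrees with it on the variables of $Q$. This is possible because these variables have distinct positions. Fix cyclic orders with the following properties.

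* Around $u$, the vertices $\ell_0,\dots,\ell_h$ occur counterclockwise, and each $\mu_Q$ is inserted between $\ell_{j(Q)-1}$ and $\ell_{j(Q)}$.
* In every round, $v_0o$ leaves $A_0^0$ on the left.
* If $\xi_{i,s}$ has position $p$ and value $\beta$, then in round $i$ the edge $v_pe_s$ leaves $A_p^\beta$ on the left.

Draw the forest on the permanent vertices once, using the chosen order at $u$. For each round $i$, extend it to a drawing of $G[V_i]$ with the chosen orders. This is possible by (F1). Fix a round $i$ and a point $\zeta$ off its drawing.

**Drawing the walls.** For each $j\in[h]$, we extend the drawing to $G[V_i\cup W_j]$ so that $\zeta$ lies in a face $\Phi_j$ whose boundary contains:

* all of $W_j$, and the vertex $o$;
* every $\mu_Q$ with $j(Q)=j$;
* every token whose variable in round $i$ has value $\sigma^j_p$, where $p$ is its position.

To do this, first draw $C_j$ separately as a counterclockwise polygon, so that its left side is its interior. Add the remaining vertices of $V_i$ on short pendant edges, following the chosen cyclic orders. The leaves inside the polygon are exactly $o$ and the listed vertices $\mu_Q$ and tokens. The interior remains a single face.

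If $\mu_Q\in\Lambda_j$, then $j(Q)\ne j$, so $\mu_Q$ is outside the polygon. Hence $f$ and all of $\Lambda_j$ lie on the outer face. Add the edges between them there, using (F2).

Finally, put an auxiliary isolated vertex inside the polygon. By (F1), a homeomorphism carries this copy of $G[V_i]$ to its fixed drawing and the auxiliary vertex to $\zeta$. It gives the required extension.

**The bags.** Choose a disk around $\zeta$ that misses all $h$ extensions, and put a scaled standard drawing of the round's timer in it. Use the following sequence, **with $V_i$ added to every bag**:

1. the opening sequence, followed by $X\cup\gamma_0$;
2. for $j=1,\dots,h$, the four bags
$$X\cup\gamma_{j-1}\cup W_j,\qquad X\cup W_j,\qquad X\cup\gamma_j\cup W_j,\qquad X\cup\gamma_j;$$
3. the closing sequence.

All these bags are crossing-free.

It remains to insert the pins and testers, which are pairwise nonadjacent. Recall that $\gamma_j\cup\{b\}$ is the outer triangle in the drawing of $X\cup\gamma_j$. Each pin or tester has all its neighbours on one face of one of the bags:

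* For a pin belonging to $\gamma_j$ and $V_i$, use $V_i\cup X\cup\gamma_j$. The forest $G[V_i]$ has only one face.
* For a pin belonging to $W_j$ and a gate $\gamma\in\{\gamma_{j-1},\gamma_j\}$, use $V_i\cup X\cup\gamma\cup W_j$. The timer lies in $\Phi_j$, whose boundary contains $W_j$.
* For $t_Q$, use $V_i\cup X\cup W_{j(Q)}$. Here $a,b,c$ are isolated points in $\Phi_{j(Q)}$, and all other neighbours of $t_Q$ lie on the boundary of that face.

For each pin or tester, insert a copy of the indicated bag next to the original, add that one vertex to the copy, and draw it using (F2).

Concatenate the sequences of all rounds. The permanent vertices occur in every bag, every other vertex occurs in consecutive bags, and every edge is covered. Lemma 4 gives a storyplan. This proves Proposition 7. ∎

### Proof of Theorem 3(a)

Replace the occurrences of each variable by separate copies, linked by a cycle of implications [10]. This increases the number of clauses by a constant factor. We may therefore assume that there are $N$ nonempty clauses of size at most three, that there are at most $3N$ variables, and that each variable occurs in at most three clauses. We may also assume $N\ge2^{18}$.

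Put $r=\lfloor(\log_2N)/18\rfloor$. Divide the variables arbitrarily into $R=r$ rounds of size at most $L=\lceil3N/r\rceil$.

The *type* of a clause is the set of rounds containing its variables. There are at most $r^3$ types. Split the clauses of each type into groups of size $r$, allowing one smaller group per type. The conjunction of each group is one constraint. There are at most $N/r+r^3$ constraints, and each meets at most three rounds. Hence
$$T\le3(N/r+r^3).$$

Each variable shares a constraint with at most $3(3r-1)<9r$ other variables. Greedy colouring therefore assigns positions in $[k]$, with $k=9r$, that are distinct within each constraint. Since $2^k\le\sqrt N$, all truth tables can be computed in polynomial time.

Proposition 7 now gives an equivalent instance with
$$O\big(N/r+r^3+r^2\sqrt N\big)=O(N/\log N)$$
vertices. ∎

### Proof of Theorem 3(b)

Assume $M\ge2$. Encode each variable by $r=\lceil(\log_2M)/10\rceil$ bits, using a surjection from $\{0,1\}^r$ onto the domain. Each binary constraint becomes a Boolean constraint on $2r$ bits.

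The constraint graph has maximum degree at most three, so it can be greedily coloured with four colours. Give each colour its own block of $r$ positions. Then $k=4r$ and $2^k\le16M^{2/5}$.

Distribute the original variables evenly among $R=r$ rounds, keeping the bits of each variable together. Then $L\le M+r$. There are at most $3M/2$ constraints, each meeting at most two rounds, so $T\le3M$. Proposition 7 gives an equivalent instance with $O(M+r^2M^{2/5})=O(M)$ vertices. ∎
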